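\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\cost}{cost}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}

\begin{document}

\title{A Short Proof of the Exponential Lower Bound on the Sub-Packetization of MSR Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code is an MDS code with $k$ data nodes and $r$ parity nodes, each holding $\ell$ field elements, in which a lost data node can be rebuilt from $\ell/r$ elements sent by every other node. Alrabiah and Guruswami proved that the sub-packetization $\ell$ must be at least $\bigl(r^2/(r^2-r+1)\bigr)^{(k-1)/2}$. We give a short, self-contained proof of their theorem. After a change of coordinates, it consists of two injective linear maps and a comparison of dimensions.

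\smallskip
Applying one of the two maps along a weighted chain of subspaces gives a second short proof, with the stronger conclusion $\ell\ge r^{(k-1)/(2r)}$. This removes the factor of $\log r$ between the exponents of the known lower and upper bounds, and leaves a factor of at most $2$.
\end{abstract}

\section{Introduction}

A storage system based on a Maximum Distance Separable (MDS) code spreads a file over $n$ nodes so that any $k$ of them determine it. The most frequent task in such a system is to replace a single failed node. Reading $k$ whole nodes would do this, but Dimakis et al.~\cite{DGWWR10} showed that much less communication can suffice if every surviving node contributes a little.

\smallskip\noindent\textbf{MSR codes and sub-packetization.}
Let each node hold $\ell$ field elements, and put $r=n-k$. The number $\ell$ is the \emph{sub-packetization}. By the cutset bound~\cite{DGWWR10}, the $n-1$ survivors must send at least $\ell/r$ elements each on average. An MDS code that can be repaired with exactly this much from each survivor is called \emph{minimum storage regenerating} (MSR); see Definition~\ref{def:msr}.

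\smallskip\noindent\textbf{The lower bound.}
Optimal repair has a price: Alrabiah and Guruswami showed that it forces $\ell$ to be exponential in $k/r$. Our purpose is to give a simpler proof of their theorem, which holds over every field.

\begin{theorem}[\cite{AG21}]\label{thm:main}
Every $(n,k,\ell)$-MSR code with $r=n-k\ge2$ satisfies
\[
\ell\ \ge\ \left(\frac{r^2}{r^2-r+1}\right)^{(k-1)/2}\ \ge\ e^{(k-1)(r-1)/(2r^2)} .
\]
\end{theorem}

The known constructions have $\ell=r^{\Theta(k/r)}$, and \cite{AG21} raises the problem of obtaining the base $r$ in the lower bound as well. The simplified argument leads to such a bound.

\begin{theorem}\label{thm:strong}
Every $(n,k,\ell)$-MSR code with $r=n-k\ge2$ satisfies $\ell\ge r^{(k-1)/(2r)}$.
\end{theorem}

Theorem~\ref{thm:strong} implies Theorem~\ref{thm:main}, because $r^{-1/r}$ and $(r^2-r+1)/r^2$ are the geometric and the arithmetic mean of the $r$ numbers $1/r,1,\dots,1$.

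\smallskip\noindent\textbf{About the proofs.}
An MSR code yields $k-1$ subspaces of $\F^\ell$. Each of them has $r$ translates that form a direct sum decomposition of $\F^\ell$, under maps that preserve all the other subspaces. We keep the central idea of~\cite{AG21}, which is to impose the subspaces one at a time and follow the dimension of the space of linear maps preserving them.

The work lies in showing that this dimension drops when a new subspace $H$ is imposed. In~\cite{AG21} this is done by introducing $r^2$ auxiliary spaces of maps, one for each pair of translates of $H$. These are shown to be isomorphic, and the sum of their dimensions is bounded by two inclusion--exclusion inductions (Lemmas 4, 5 and 7 and Corollary 6 there). We simply restrict all maps to $H$. That the translates span gives one injection, that they are independent gives another, and the required drop follows in one line. The auxiliary spaces, the averaging and both inductions disappear. We also derive the subspaces directly from the code, so no outside result is needed.

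Sections~\ref{sec:prelim}--\ref{sec:limit} contain the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:strong} is proved in Section~\ref{sec:base}.

\section{Prior and Related Work}

We discuss only linear exact repair from all $n-1$ surviving nodes. The monograph~\cite{RBSVKK22} covers the wider subject.

\smallskip\noindent\textbf{Constructions.}
Ye and Barg~\cite{YB17} gave explicit MSR codes with $\ell=r^{\lceil n/r\rceil}$ in which all nodes can be repaired. For repair of the data nodes, the model used here, Wang, Tamo and Bruck~\cite{WTB12} achieved $\ell=r^{k/(r+1)}$ over large fields whenever $r+1$ divides $k$. This exponent is at most twice the one in Theorem~\ref{thm:strong}. It is conjectured in~\cite{AG21} that $k\le(r+1)\log_r\ell+O(1)$. We obtain $k\le 2r\log_r\ell+1$, and do not settle the conjecture.

\smallskip\noindent\textbf{Lower bounds.}
Tamo, Wang and Bruck~\cite{TWB14} proved a bound of about $r^{k/r}$ for \emph{optimal-access} codes, whose nodes send stored elements without combining them. For general MSR codes, Goparaju, Tamo and Calderbank~\cite{GTC14} proved $\ell\ge2^{\Omega(\sqrt{k/r})}$, which Theorem~\ref{thm:main} superseded. Ihringer~\cite{Ihr23} used finite geometry to obtain sharper results in small cases, notably $r=2$, $\ell=4$. Recent work such as~\cite{ZLH26} bounds the repair bandwidth when $\ell$ and the field are fixed. We know of no proof of Theorem~\ref{thm:main} other than that of~\cite{AG21}, and of no earlier bound with base $r$ for general MSR codes.

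\smallskip\noindent\textbf{Sources of the ideas.}
The passage from codes to subspaces, including the sacrifice of one data node to make the repair subspaces constant, is due to~\cite{WTB12,TWB14}. Proposition~\ref{prop:family} and the inequality in Lemma~\ref{lem:drop} both appear in~\cite{AG21}; our contribution to the latter is its proof. Our second injection is an analogue, for spaces of maps, of the observation in~\cite{TWB14} that an intersection of repair subspaces shrinks by a factor of $r$ with each new subspace. The weighted chains in Section~\ref{sec:base} were suggested by Harder--Narasimhan filtrations~\cite{HN75} and the Lov\'asz extension of a submodular function~\cite{Lov83}, although no result about either is used.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a field and write $[b]=\{1,\dots,b\}$. An \emph{$(n,k,\ell)$-MDS code} is a subspace of $(\F^\ell)^n$ of dimension $k\ell$ whose codewords $(c_1,\dots,c_n)$ are determined by any $k$ of the blocks $c_j$. We call $c_j$ the content of node $j$. Nodes $1,\dots,k$ are the data nodes, and the other $r=n-k$ are the parity nodes. Throughout, $r\ge2$. The following definition is the one used in~\cite{AG21}.

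\begin{defn}[MSR code]\label{def:msr}
An $(n,k,\ell)$-MDS code is an \emph{$(n,k,\ell)$-MSR code} if $r$ divides $\ell$ and, for each $m\in[k]$, there are linear maps $h_{j,m}:\F^\ell\to\F^{\ell/r}$, $j\ne m$, such that on the code $c_m$ is a linear function of $(h_{j,m}(c_j))_{j\ne m}$.
\end{defn}

We regard the blocks $c_j$ as row vectors, and let $V$ be the space of column vectors of length $\ell$. Fix $m\in[k]$, write $h_{j,m}(c_j)=c_jM_j$, and let $S_j\subseteq V$ be the column space of $M_j$. Then $\dim S_j\le\ell/r$, and for every $x\in V$ there are vectors $u_j\in S_j$ such that
\begin{equation}\label{eq:repair}
c_m\,x=\sum_{j\ne m}c_j\,u_j\qquad\text{for all codewords.}
\end{equation}

\section{Linear-algebraic form of the repair conditions}\label{sec:setup}

\begin{defn}[MSR subspace family]\label{def:family}
Subspaces $H_1,\dots,H_K$ of $V$, each of dimension $\ell/r$, form an \emph{$(\ell,r)$-MSR subspace family} if there are invertible maps $\Phi_{t,i}:V\to V$, for $t\in[K]$ and $i\in[r]$, such that
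\[
V=\bigoplus_{i=1}^r\Phi_{t,i}H_t
\qquad\text{and}\qquad
\Phi_{t,i}H_s=H_s\quad\text{whenever }s\ne t .
\]
\end{defn}

\begin{prop}\label{prop:family}
An $(n,k,\ell)$-MSR code gives an $(\ell,r)$-MSR subspace family with $K=k-1$.
\end{prop}

\begin{proof}
By the MDS property, $c_1,\dots,c_k$ can be chosen freely, and $c_{k+i}=\sum_{j=1}^kc_j\Phi_{j,i}$ for some $\ell\times\ell$ matrices $\Phi_{j,i}$. Each $\Phi_{j,i}$ is invertible, since otherwise a nonzero codeword would vanish on node $k+i$ and on all data nodes but $j$. Changing coordinates within a node preserves the MSR property. Doing so first in the parity nodes and then in nodes $1,\dots,k-1$, we may assume that $\Phi_{k,i}=I$ and $\Phi_{j,1}=I$ for all $i$ and $j$.

Fix $m\in[k-1]$. Comparing the coefficients of $c_1,\dots,c_k$ in~\eqref{eq:repair} gives
\[
x=\sum_{i=1}^r\Phi_{m,i}\,u_{k+i},
\qquad
-u_j=\sum_{i=1}^r\Phi_{j,i}\,u_{k+i}\quad(j\in[k]\setminus\{m\}).
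\]
By the first equation, the $r$ spaces $\Phi_{m,i}S_{k+i}$ span $V$. Hence each has dimension exactly $\ell/r$ and their sum is direct. Now take $x=\Phi_{m,i}u$ with $u\in S_{k+i}$. Directness forces $u_{k+i}=u$ and $u_{k+i'}=0$ for $i'\ne i$, so the second equation gives $\Phi_{j,i}u\in S_j$. Since $\dim S_j\le\ell/r$, it follows that
\[
\Phi_{j,i}S_{k+i}=S_j\qquad(i\in[r],\ j\in[k]\setminus\{m\}).
\]
Taking $j=k$, and then $i=1$, shows that all the spaces $S_j$, $j\in[n]\setminus\{m\}$, are equal. Call this space $H_m$. We have shown that $V=\bigoplus_i\Phi_{m,i}H_m$ and that $\Phi_{j,i}H_m=H_m$ for $j\ne m$.
\end{proof}

\section{Limitation on the size of MSR subspace families}\label{sec:limit}

\begin{theorem}\label{thm:family}
An $(\ell,r)$-MSR subspace family with $K$ members satisfies
$\bigl(\frac{r^2}{r^2-r+1}\bigr)^{K}\le\ell^2$.
\end{theorem}

With Proposition~\ref{prop:family}, this gives the first inequality of Theorem~\ref{thm:main}. The second is $1-z\le e^{-z}$ for $z=(r-1)/r^2$.

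Fix such a family. For $0\le t\le K$, let
\[
\A_t=\{\psi:V\to V\text{ linear}\ \mid\ \psi H_s\subseteq H_s\text{ for all }s\le t\}.
\]
Each $\A_t$ is a vector space that is closed under composition and contains the identity. Moreover, $\A_{t-1}$ contains $\A_t$ and all the maps $\Phi_{t,i}$.

\begin{lemma}\label{lem:drop}
For every $t\in[K]$, we have $\dim\A_t\le\bigl(1-\frac{r-1}{r^2}\bigr)\dim\A_{t-1}$.
\end{lemma}

\begin{proof}
Put $\A=\A_{t-1}$, $\B=\A_t$, $H=H_t$ and $\Phi_i=\Phi_{t,i}$. Let $\A|_H$ and $\B|_H$ be the spaces of restrictions to $H$, regarded as maps $H\to V$. Consider the linear maps
\begin{align*}
\A&\longrightarrow(\A|_H)^r, & \psi&\longmapsto\bigl((\psi\Phi_1)|_H,\dots,(\psi\Phi_r)|_H\bigr),\\
(\B|_H)^r&\longrightarrow\A|_H, & (\beta_1,\dots,\beta_r)&\longmapsto\Phi_1\beta_1+\dots+\Phi_r\beta_r .
\end{align*}
The first is injective because the spaces $\Phi_iH$ span $V$. The second is injective because $\Phi_i\beta_i$ takes its values in $\Phi_iH$, these spaces are independent, and each $\Phi_i$ is invertible. Restriction maps $\A/\B$ onto $(\A|_H)/(\B|_H)$. Using this fact, then the second injection, and then the first, we get
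\[
\dim\A-\dim\B\ \ge\ \dim\A|_H-\dim\B|_H\ \ge\ \frac{r-1}{r}\,\dim\A|_H\ \ge\ \frac{r-1}{r^2}\,\dim\A .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Since $\dim\A_0=\ell^2$ and $\A_K$ contains the identity, Lemma~\ref{lem:drop} gives
$1\le\dim\A_K\le\bigl(\frac{r^2-r+1}{r^2}\bigr)^K\ell^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Raising the base of the exponent to $r$}\label{sec:base}

Theorem~\ref{thm:strong} follows from Proposition~\ref{prop:family} and the next bound, whose proof does not use Lemma~\ref{lem:drop}.

\begin{theorem}\label{thm:family-strong}
An $(\ell,r)$-MSR subspace family with $K$ members satisfies $r^{K/r}\le\ell^2$.
\end{theorem}

Keep the notation $\A_t$. For subspaces $U\subseteq W$ of $V$, define
\[
\R_t(U,W)=\{\psi|_W\ \mid\ \psi\in\A_t,\ \psi U=0\},
\qquad d_t(U,W)=\dim\R_t(U,W).
\]
Clearly $d_t(U,W)\le d_{t-1}(U,W)$. Restricting the maps in $\R_t(U,W)$ to an intermediate subspace $X$ has image $\R_t(U,X)$ and kernel $\R_t(X,W)$, so
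\begin{equation}\label{eq:add}
d_t(U,W)=d_t(U,X)+d_t(X,W)\qquad(U\subseteq X\subseteq W).
\end{equation}
The second injection of Section~\ref{sec:limit} takes the following form.

\begin{lemma}\label{lem:relative}
If $U\subseteq W\subseteq U+H_t$, then $r\,d_t(U,W)\le d_{t-1}(U,W)$.
\end{lemma}

\begin{proof}
A map in $\A_t$ that vanishes on $U$ sends $W$ into $H_t$. Since the spaces $\Phi_{t,i}H_t$ are independent, $(\beta_i)_i\mapsto\sum_i\Phi_{t,i}\beta_i$ is an injection of $\R_t(U,W)^r$ into $\R_{t-1}(U,W)$.
\end{proof}

A \emph{chain} $F$ is a sequence of subspaces $V=F_0\supseteq F_1\supseteq\cdots$ that is eventually zero. Put
\[
\size(F)=\sum_{j\ge1}\dim F_j,
\qquad
\cost_t(F)=\sum_{j\ge0}r^j\,d_t(F_{j+1},F_j).
\]
Think of $F_j/F_{j+1}$ as level $j$. We will move the part of each level that comes from $H_t$ up by one level. This multiplies its weight by $r$, and Lemma~\ref{lem:relative} pays for the increase.

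\begin{lemma}\label{lem:raise}
For every $t\in[K]$ and every chain $F$, there is a chain $G$ with $\size(G)=\size(F)+\ell/r$ and $\cost_t(G)\le\cost_{t-1}(F)$.
\end{lemma}

\begin{proof}
Set $G_0=V$ and $G_{j+1}=F_{j+1}+(H_t\cap F_j)$ for $j\ge0$. Then $G_{j+1}\subseteq F_j\subseteq G_j$, so $G$ is a chain. We have
\[
\dim G_{j+1}-\dim F_{j+1}=\dim(H_t\cap F_j)-\dim(H_t\cap F_{j+1}),
\]
and the sum over $j\ge0$ telescopes to $\dim H_t=\ell/r$.

For the cost, use~\eqref{eq:add} to split $d_t(G_{j+1},G_j)$ into $d_t(G_{j+1},F_j)+d_t(F_j,G_j)$. The second term vanishes for $j=0$. Shifting its index and applying Lemma~\ref{lem:relative} to $F_{j+1}\subseteq G_{j+1}$ gives
\begin{align*}
\cost_t(G)&=\sum_{j\ge0}r^j\bigl[\,d_t(G_{j+1},F_j)+r\,d_t(F_{j+1},G_{j+1})\,\bigr]\\
&\le\sum_{j\ge0}r^j\bigl[\,d_{t-1}(G_{j+1},F_j)+d_{t-1}(F_{j+1},G_{j+1})\,\bigr]
=\cost_{t-1}(F),
\end{align*}
where the last step is~\eqref{eq:add} again.
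\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family-strong}]
The chain $V,0,0,\dots$ has size $0$, and its $\cost_0$ is $\ell^2$. Applying Lemma~\ref{lem:raise} for $t=1,\dots,K$ produces a chain $F$ with $\size(F)=K\ell/r$ and $\cost_K(F)\le\ell^2$. Let $D$ be the last index with $F_D\ne0$. Then $\size(F)\le D\ell$, so $D\ge K/r$. The identity map shows that $d_K(0,F_D)\ge1$. Therefore
\[
r^{K/r}\le r^D\le\cost_K(F)\le\ell^2.\qedhere
\]
\end{proof}

\end{document}
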